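\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\mg}{\mathsf m}
\newcommand{\spl}{\mathsf s}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
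\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Affine and cyclotomic Schur categories of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any family of polynomials $P_{ij}(x,y)$ over a commutative ring we attach a monoidal category defined by explicit local relations, and we prove that it has a basis of elementary diagrams. One choice of polynomials gives the affine Schur category of Song and Wang. Another gives a presentation of the quiver Schur algebras of any quiver, with loops and multiple arrows allowed. Under a hypothesis on leading terms that covers all these cases, the Hom-spaces of the cyclotomic quotients are free, with ranks given by a closed formula. Their path algebras are the endomorphism algebras of permutation modules over cyclotomic quiver Hecke algebras.
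\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Schur algebras and quiver Schur algebras}
The cyclotomic Schur algebras of Dipper, James and Mathas \cite{DJM} are endomorphism algebras of sums of permutation modules over cyclotomic Hecke algebras. Stroppel and Webster \cite{StW} graded them by means of quiver Schur algebras, which extend the KLR algebras \cite{KL,Ro} by strands labeled by dimension vectors. For an arbitrary quiver, Prze\'zdziecki \cite{Pr} found generators, a basis and a faithful representation over $\mathbb C$. He gave defining relations for the subalgebras without polynomials of the $A_1$ and Jordan quivers, and noted the difficulty of presenting the whole algebra.

\subsection{Schur categories}
Song and Wang \cite{SW} defined an affine Schur category by generators and relations. They proved basis theorems for it and for its cyclotomic quotients, and identified the latter with the degenerate algebras of \cite{DJM}. The quantum analogue is due to Shen, Song and Wang \cite{SSW}. In \cite{SW} a graded version, presenting quiver Schur algebras, is proposed as future work.

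\subsection{Goal}
We prove the presentation, freeness and isomorphism theorems for a class of categories that includes this graded version for every quiver. The input is a commutative ring $\kk$, a set $I$ of colors, polynomials $P_{ij}\in\kk[x,y]$ for $i,j\in I$, and polynomials $\pi_{\rho,i}\in\kk[x]$ for each label $\rho$ of a red strand. The main examples are:
\begin{enumerate}
\item[(a)] one color, $P=x-y+1$ and $\pi_u=x-u$, which is the case of \cite{SW};
\item[(b)] one color and $P=\xi x-y$ with $\xi\in\kk^\times$, the quantum case with polynomial dots;
\item[(c)] $P_{ij}=(x-y)^{h_{ij}}$, where $h_{ij}$ counts the arrows $i\to j$ of a quiver;
\item[(d)] $P_{ii}=1$ and $P_{ij}(x,y)P_{ji}(y,x)=Q_{ij}(x,y)$ for $i\ne j$, where the $Q_{ij}$ define a KLR algebra of symmetrizable type.
\end{enumerate}
For cyclotomic quotients we assume the following. It holds in (a)--(d) when the $\pi_{\rho,i}$ are monic.
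\begin{itemize}
\item[(H)] The $\pi_{\rho,i}$ are monic. There are integers $w_i>0$ and $p_{ij}\in w_i\N\cap w_j\N$ such that, with $\deg x=w_i$ and $\deg y=w_j$, the polynomial $P_{ij}$ has degree $p_{ij}$ and its coefficients of $x^{p_{ij}/w_i}$ and $y^{p_{ij}/w_j}$ are units.
\end{itemize}

\subsection{A presentation and a basis}
The category $\cS$ is generated by merges, splits, dots and crossings with red strands, subject to six families of relations (Definition~\ref{def:S}). The essential one rewrites a merge followed by a split, with coefficients given by the finite formula \eqref{eq:closed}.

\begin{mainthm}[Theorem~\ref{thm:basis}]\label{A}
For arbitrary data, the elementary diagrams form a basis of each Hom-space of $\cS$. If the $P_{ij}$ and $\pi_{\rho,i}$ are non-zero-divisors, the polynomial representation of $\cS$ is faithful.
\end{mainthm}

In case (a), $\cS$ is the affine Schur category of \cite{SW}. In case (c), Theorem~\ref{A} presents the quiver Schur algebras, at any level and over any ring.

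\subsection{Cyclotomic quotients}
Fix a sequence of red strands. The cyclotomic category $\cC$ is obtained by killing the objects whose leftmost strand is black.

\begin{mainthm}[Theorem~\ref{thm:rank}]\label{B}
Assume {\rm(H)}. Each $\Hom_\cC(\mu,\la)$ is a free $\kk$-module. Its rank is the value at $q=1$ of
\[
\sum_{M\in\Mat(\la,\mu)}q^{\deg M}\prod_{\kappa}F_{M_\kappa}(N^M_\kappa),
\]
and this is the graded rank when the data are homogeneous. Here $\kappa$ runs over the black entries of the matrix $M$, and $F$, $N$ are defined in \eqref{eq:F}, \eqref{eq:N}.
\end{mainthm}

The thin strands in $\cC$ span an algebra $\cH$. It is the degenerate cyclotomic Hecke algebra in case (a), and the cyclotomic KLR algebra in case (d). Each object $\la$ gives an explicit element $m_\la\in\cH$, which in case (a) is that of \cite{DJM}.

\begin{mainthm}[Theorem~\ref{thm:DJM}]\label{C}
Assume {\rm(H)}. There are isomorphisms $\Hom_\cC(\mu,\la)\cong\Hom_\cH(m_\mu\cH,m_\la\cH)$ compatible with composition.
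\end{mainthm}

Case (a) is the isomorphism in \cite[Theorem D]{SW}. The proof there uses the cellular basis of \cite{DJM}. That route is closed in general, since $\cC$ need not be quasi-hereditary (Example~\ref{ex:ranks}). We argue instead with Krull dimension and depth over the ring of symmetric polynomials.

Our last result extends the basis of \cite[Theorem E]{SW} to every quiver with a loop at each vertex.

\begin{mainthm}[Theorem~\ref{thm:loops}]\label{D}
Assume {\rm(H)}, and that $x-y$ divides the top degree part of each $P_{ii}$. Then $\Hom_\cC(\mu,\la)$ has a basis of elementary diagrams in which each toe carries a basis element of an explicit one-strand algebra.
\end{mainthm}

Without the extra hypothesis the sum in Theorem~\ref{B} can have negative terms, and we do not construct an explicit basis.

\subsection{Related works}
Elementary diagrams and their straightening come from \cite{BEEO,SW}. Taking a merge followed by a split as the crossing goes back to \cite{StW}, and symmetric polynomials appear as dots in \cite{MS,BI}. Our merges are shuffle products as in \cite{KS,Pr}. For $P=1$, our main relation is related to the atomic Leibniz rule of \cite{EKLP}. The cancellation of residues in Lemma~\ref{lem:poly} is in the spirit of \cite{GKV}.

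For cyclotomic KLR algebras, freeness is due to Kang--Kashiwara \cite{KK} and Webster \cite{We}, and a closed dimension formula to Hu--Shi \cite{HS}. We use none of these results. The filtration in Section~\ref{sec:cyc} is modeled on the standard stratification in \cite{We}, where a double centralizer theorem for tensor product algebras is also proved. Lemma~\ref{lem:coind} extends a result of Lauda--Vazirani \cite{LV}. For cyclic quivers, the cyclotomic quotients are described in \cite{StW,MS}. The one-strand algebras of Section~\ref{sec:loops} have the form of Franzen's presentation of the cohomology of noncommutative Hilbert schemes \cite{Fr}, for which tautological bases are given in \cite{FM}. The Frobenius superalgebra webs of \cite{DKM} and the categorification in \cite{SW2} go in other directions and are not covered here.

\subsection{Organization}
Section~\ref{sec:def} defines $\cS$, and Section~\ref{sec:basis} proves Theorem~\ref{A}. Theorems~\ref{B}, \ref{C} and \ref{D} are proved in Sections~\ref{sec:cyc}, \ref{sec:perm} and \ref{sec:loops}.

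\section{The affine Schur category}\label{sec:def}

In this section we construct the coefficients of the relations, define $\cS$, and represent it by matrices.

\subsection{Letters}
A \emph{black letter} $k$ has a color $i(k)\in I$ and a variable $x_k$. A finite set $K$ of black letters has a weight $\wt K\in\N[I]$. We write $|a|$ for the size of $a\in\N[I]$, and $K+L$ for a disjoint union. Let $\La_a$ be the ring of polynomials in the variables of a set of weight $a$ that are symmetric in the variables of each color. We write $f(K)$ for $f\in\La_a$ evaluated on $K$. Put
\[
P(K,L)=\prod_{k\in K,\,l\in L}P_{i(k)i(l)}(x_k,x_l),\qquad
\delta(K,L)=\prod_{\substack{k\in K,\,l\in L\\ i(k)=i(l)}}(x_k-x_l),\qquad \zeta=P/\delta .
\]
A \emph{red letter} has a label $\rho$, size $|\rho|=1$, and no variable. Put
\[
\zeta(\rho,K)=\pi_\rho(K):=\prod_{k\in K}\pi_{\rho,i(k)}(x_k),\qquad \zeta(K,\rho)=\zeta(\rho,\rho')=1 .
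\]
The function $\zeta$ is multiplicative in each argument.

We call the data \emph{generic} if $\kk$ is the polynomial ring over $\Z$ on the coefficients of the $P_{ij}$ and $\pi_{\rho,i}$, with prescribed bounds on degrees. All data arise from generic data by base change.

\subsection{The coefficients}
Fix $f\in\La_b\otimes\La_d$. For disjoint sets of black letters with $\wt(S+X)=b$ and $\wt(Y+T)=d$, define $\Gamma_f(S,Y,X,T)$ by induction on $|S|$ from
\begin{multline}\label{eq:rec}
f(S+X,Y+T)\,\zeta(S,T)\\
=\sum_{\substack{S=U+K,\ T=V+L\\ \wt K=\wt L}}\Gamma_f(U,Y+K,X+L,V)\,\zeta(U,K)\zeta(K,L)\zeta(L,V).
\end{multline}
The term with $K=L=\emptyset$ is $\Gamma_f(S,Y,X,T)$. Iterating gives
\begin{multline}\label{eq:closed}
\Gamma_f(S,Y,X,T)=\sum(-1)^m f(U+X+L,\,Y+K+V)\,\zeta(U,V)\zeta(U,K)\zeta(L,V)\\
\times\prod_j\zeta(K_j,L_j)\prod_{j<j'}\zeta(K_j,K_{j'})\zeta(L_{j'},L_j).
\end{multline}
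The sum is over $m\ge0$ and decompositions $S=U+K_1+\dots+K_m$, $T=V+L_1+\dots+L_m$ with $\wt K_j=\wt L_j\ne0$. We have written $K=\sum K_j$ and $L=\sum L_j$.

\begin{lemma}\label{lem:poly}
$\Gamma_f$ is a polynomial, symmetric in each of its four arguments.
\end{lemma}

\begin{proof}
The symmetry is clear. We may take the data generic, and we induct on $|S|$. By \eqref{eq:rec}, $\Gamma_f$ has at most simple poles, along hyperplanes $x_s=x_t$ with $s,t\in S+T$ of the same color. If $s,t$ both lie in $S$, or both in $T$, then $(x_s-x_t)\Gamma_f$ is antisymmetric in $x_s,x_t$, so there is no pole.

Let $s\in S$ and $t\in T$ have color $i$, and put $S^-=S\setminus s$, $T^-=T\setminus t$. Among the terms of \eqref{eq:rec} with $K\neq\emptyset$, only those with $s\in K$ and $t\in L$ have a pole along $x_s=x_t$. Multiply by $x_s-x_t$ and set $x_s=x_t$. The left side, and the sum of these terms, become
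\[
P_{ii}(x_s,x_s)\,\zeta(S^-,t)\,\zeta(s,T^-)
\]
times the left and right sides of \eqref{eq:rec} for $(S^-,Y+s,X+t,T^-)$. These agree, so the residue of $\Gamma_f(S,Y,X,T)$ is zero.
\end{proof}

The antisymmetry argument also shows that, for $f\in\La_a\otimes\La_b$, the sum
\begin{equation}\label{eq:shuffle}
\langle f\rangle(\Omega)=\sum_{\Omega=K+L,\ \wt K=a}f(K,L)\,\zeta(K,L)
\end{equation}
lies in $\La_{a+b}$. Put $\Gamma^\rho(S,T)=\Gamma_{\pi_\rho\otimes1}(S,\emptyset,\emptyset,T)$. By \eqref{eq:closed},
\begin{equation}\label{eq:Grho}
\Gamma_{\pi_\rho\otimes1}(S,Y,X,T)=\pi_\rho(X)\,\Gamma^\rho(S,T).
\end{equation}

\subsection{Definition of the category}
The generating objects are black strands $a\in\N[I]\setminus\{0\}$ and red strands $\rho$. Strands labeled $0$ are erased. Diagrams are read upward. The generating morphisms are:
\begin{itemize}
\item merges $\mg_{a,b}:(a,b)\to(a+b)$ and splits $\spl_{a,b}:(a+b)\to(a,b)$;
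\item dots $f:(a)\to(a)$, for $f\in\La_a$;
\item traverses $\sigma_{a,\rho}:(a,\rho)\to(\rho,a)$ and $\sigma_{\rho,a}:(\rho,a)\to(a,\rho)$.
\end{itemize}
A \emph{crossing} is a traverse or a composite $\sigma_{a,b}:=\spl_{b,a}\mg_{a,b}$. Two red strands never cross.

Let $a+c=b+d$. Call $u\in\N[I]$ \emph{admissible} if $u\le a$, $u\le b$ and $v:=c-b+u\ge0$. For $g\in\La_u\otimes\La_{a-u}\otimes\La_{b-u}\otimes\La_v$ put
\[
\Xi_u[g]=(\mg_{u,b-u}\otimes\mg_{a-u,v})\,(1\otimes\sigma_{a-u,b-u}\otimes1)\,g\,(\spl_{u,a-u}\otimes\spl_{b-u,v}):(a,c)\to(b,d).
\]
Define $\Xi^\rho_u[g]:(a,\rho,c)\to(b,\rho,d)$ by the same formula with a red strand in the middle, replacing $\sigma_{a',b'}$ by $(1\otimes\sigma_{a',\rho})(\sigma_{a',b'}\otimes1)(1\otimes\sigma_{\rho,b'})$.

\begin{definition}\label{def:S}
The \emph{affine Schur category} $\cS$ is the strict $\kk$-linear monoidal category with these generators and the following relations.
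\begin{enumerate}
\item[(S1)] Merges are associative and splits are coassociative.
\item[(S2)] The dots define an algebra homomorphism $\La_a\to\End(a)$. For $f\in\La_{a+b}\subset\La_a\otimes\La_b$ we have $\spl_{a,b}f=f\spl_{a,b}$ and $f\mg_{a,b}=\mg_{a,b}f$.
\item[(S3)] $\mg_{a,b}\,f\,\spl_{a,b}=\langle f\rangle$ for $f\in\La_a\otimes\La_b$.
\item[(S4)] $f\,\spl_{b,d}\,\mg_{a,c}=\sum_u\Xi_u[\Gamma_f]$ for $f\in\La_b\otimes\La_d$.
\item[(S5)] Both $\sigma_{\rho,a}\sigma_{a,\rho}$ and $\sigma_{a,\rho}\sigma_{\rho,a}$ equal the dot $\pi_\rho$ on the strand $a$. Dots, merges and splits slide through both traverses. For example,
\[
\sigma_{a+b,\rho}(\mg_{a,b}\otimes1)=(1\otimes\mg_{a,b})(\sigma_{a,\rho}\otimes1)(1\otimes\sigma_{b,\rho}).
\]
\item[(S6)] $(\sigma_{\rho,c}\otimes1)(1\otimes\sigma_{a,c})(\sigma_{a,\rho}\otimes1)=\sum_u\Xi^\rho_u[\Gamma^\rho]$, as morphisms $(a,\rho,c)\to(c,\rho,a)$.
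\end{enumerate}
The sums are over admissible $u$. In (S6), $\Gamma^\rho$ sits on the two outer strands.
\end{definition}

This definition commutes with base change. A Hom-space is zero unless its two objects have the same total black weight and the same sequence of red labels.

\subsection{The polynomial representation}
For an object $\la$ let $\La_\la$ be the tensor product of the rings $\La_{\la_r}$ over its black strands. The \emph{polynomial representation} sends $\la$ to $\La_\la$. A split acts by inclusion, a merge by \eqref{eq:shuffle}, and a dot by multiplication. The traverse $\sigma_{a,\rho}$ acts by $1$, and $\sigma_{\rho,a}$ by $\pi_\rho$.

It is convenient to write these operators as matrices. Fix a set $\Omega$ of letters, with one red letter for each red strand. An \emph{arrangement} of type $\la$ is a distribution $A=(A_1,A_2,\dots)$ of $\Omega$ over the strands of $\la$, with the prescribed weights and with the red letters in order. Each generator $F$ acts by
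\[
(Ff)(B)=\sum_AF(B,A)f(A),
\]
with entries in $\kk[x_k:k\in\Omega][\delta^{-1}]$. A dot is diagonal. For the other generators, $F(B,A)=0$ unless $B$ arises from $A$ by the corresponding operation on blocks. In that case the entry is $1$ for a split, and $\zeta(K,L)$ for a merge or traverse with input blocks $(K,L)$.

\begin{proposition}\label{prop:rep}
These matrices satisfy {\rm(S1)--(S6)}. The matrix of a morphism is determined by its operator on $\La_\mu$, where $\mu$ is the source.
\end{proposition}

\begin{proof}
Relations (S1)--(S3) and (S5) follow at once from the multiplicativity of $\zeta$. For (S4), take arrangements $(A,C)$ at the bottom and $(B,D)$ at the top. Put $S=A\cap B$, $Y=A\cap D$, $X=C\cap B$, $T=C\cap D$, and
\[
Z=\zeta(S,X)\zeta(Y,X)\zeta(Y,T).
\]
The entry of the left side is $f(B,D)\zeta(A,C)=Z\,f(S+X,Y+T)\,\zeta(S,T)$. In $\Xi_u[g]$ the outer strands carry subsets $U\subset S$ and $V\subset T$ of weights $u$ and $v$. With $K=S\setminus U$ and $L=T\setminus V$, its entry is
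\begin{multline}\label{eq:Xi}
\sum_{U,V}g(U,Y+K,X+L,V)\,\zeta(Y+K,X+L)\,\zeta(U,K+X)\,\zeta(Y+L,V)\\
=Z\sum_{U,V}g(U,Y+K,X+L,V)\,\zeta(U,K)\zeta(K,L)\zeta(L,V).
\end{multline}
The condition $v=c-b+u$ says that $\wt K=\wt L$. So (S4) is \eqref{eq:rec}.

The left side of (S6) has entry $\pi_\rho(B)\zeta(A,C)$, and $\Xi^\rho_u[g]$ has the entries of $\Xi_u[\pi_\rho(X)g]$. So (S6) follows from (S4) and \eqref{eq:Grho}.

Finally, suppose $\sum_AF(B,A)f(A)=0$ for all $f\in\La_\mu$. The same then holds when $f$ has coefficients in $\kk[x_k:k\in\Omega]$. Given $A^0$, the polynomial $f(A)=\prod_s\delta(A_s,\Omega\setminus A^0_s)$ vanishes at every arrangement other than $A^0$, where it is a unit of the localized ring. Hence $F(B,A^0)=0$.
\end{proof}

\section{A basis for the affine Schur category}\label{sec:basis}

In this section we prove Theorem~\ref{A} and derive two consequences needed later.

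\subsection{Elementary diagrams}
Let $\Mat(\la,\mu)$ be the set of matrices $M$ with rows indexed by the strands of $\la$ and columns by the strands of $\mu$, subject to two conditions. The row and column of the $p$th red strand contain its label at their intersection, and zeros elsewhere. The entries in black rows and columns, called \emph{black}, lie in $\N[I]$ and have row sums $\la_r$ and column sums $\mu_s$. Put $\La_M=\bigotimes\La_{M_{rs}}$, over the black entries.

For $g\in\La_M$, the \emph{elementary diagram} $[M,g]$ is built as follows. Split each $\mu_s$ into \emph{toes} $M_{1s},M_{2s},\dots$, and put $g$ on the toes. Permute the toes into the order of the rows, using a fixed reduced word of crossings. Then merge each row. A red strand counts as one toe.

A pair of arrangements $(B,A)$ has the matrix $(\wt(B_r\cap A_s))$. Let $\inv(B,A)$ be the number of pairs of letters $(k,l)$ such that $k$ is in a block strictly to the left of that of $l$ in $A$, but not in $B$. For a pair with matrix $M$, we have
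\[
\inv(B,A)=\inv M:=\sum_{s<s',\,r\ge r'}|M_{rs}||M_{r's'}|,
\]
and we put
\[
\zeta_M=\prod_{s<s',\,r\ge r'}\zeta(B_r\cap A_s,\,B_{r'}\cap A_{s'}).
\]

The \emph{cost} of a diagram is the sum of $|a||b|$ over its merges and traverses, where $(a,b)$ is the input. Thus $[M,g]$ has cost $\inv M$. Cost filters $\cS$, and we write $\equiv$ for equality in the associated graded category.

\subsection{Spanning}

\begin{lemma}\label{lem:gr}
The following hold in the associated graded category.
\begin{enumerate}
\item $\spl_{b,d}\mg_{a,c}\equiv\Xi_u[1]$ if some admissible $u$ has $u=0$ or $v=0$. Otherwise $\spl_{b,d}\mg_{a,c}\equiv0$.
\item Dots, merges and splits slide through all crossings.
\item The composites $\mg f\spl$, $\mg\sigma$, $\sigma\spl$ and $\sigma\sigma$ on two strands vanish.
\item Crossings satisfy the braid relation whenever at most one strand is red.
\end{enumerate}
\end{lemma}

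\begin{proof}
The cost of $\Xi_u[g]$ is $|a||c|-|u||v|$. At most one admissible $u$ has $u=0$ or $v=0$, and then $\Gamma_f=f(S+X,Y+T)$. So (S4) gives (1). With $(b,d)=(c,a)$ it also shows that dots slide through black crossings. By (S1) and (1),
\[
\sigma_{a+b,c}(\mg_{a,b}\otimes1)=\spl_{c,a+b}\,\mg_{a,b+c}\,(1\otimes\mg_{b,c})\equiv(1\otimes\mg_{a,b})(\sigma_{a,c}\otimes1)(1\otimes\sigma_{b,c}).
\]
The other three slides follow by reflecting this computation, since (S1) and (1) are invariant under both reflections. Together with (S5) this proves (2).

Part (3) follows from (S3) and (S5). A black crossing is a merge followed by a split, so by (2) it slides through a third strand. This proves (4), except when the middle strand is red. That case is (S6), where the terms with $u\neq0$ have lower cost.
\end{proof}

\begin{proposition}\label{prop:span}
Every diagram of cost $m$ is a linear combination of elementary diagrams of cost at most $m$.
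\end{proposition}

\begin{proof}
We work in the associated graded category. A \emph{foot diagram} consists of splits, dots, crossings and merges, in this order from the bottom.

First, the span of the foot diagrams is stable under composing on top with a generator. For a merge this is clear, and for a dot or a traverse it follows from (S2) and Lemma~\ref{lem:gr}(2). For a split, we claim that a $t$-fold merge followed by a split is zero or a foot diagram. Apply Lemma~\ref{lem:gr}(1) to the last merge, use induction on the remaining $(t-1)$-fold merge, and slide the resulting merges upward. This proves the claim. The new splits then slide down through the old crossings and dots.

Second, a foot diagram is zero or elementary. By Lemma~\ref{lem:gr}(3),(4) and Tits' solution of the word problem, its word of crossings is zero if it is not reduced, and otherwise depends only on the permutation. Braid moves preserve the pairs of toes that cross, so they never make two red strands cross.

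If two toes ending in the same top strand cross, then two adjacent ones do. We can put their crossing last, and the diagram vanishes because $\mg\sigma\equiv0$. The same applies at the bottom. Suppose neither happens, but two toes have the same two ends. Then two such toes are adjacent at both ends, and we can choose the reduced word so that they run side by side. Sliding their merge downward produces $\mg f\spl\equiv0$. In the remaining case the diagram is elementary.
\end{proof}

\subsection{Linear independence}

\begin{lemma}\label{lem:lead}
Suppose $\inv(B,A)\ge\inv M$. Then $[M,g](B,A)=g\,\zeta_M$ if $(B,A)$ has matrix $M$, and $[M,g](B,A)=0$ otherwise. This holds for any choice of reduced word.
\end{lemma}

\begin{proof}
The entry is a sum over sequences of arrangements, one at each level of the diagram. Fix such a sequence. At a merge or traverse with input $(K,L)$, \emph{charge} every pair in $K\times L$. There are $\inv M$ charges in all. A pair $(k,l)$ is charged whenever $k$ ceases to be strictly left of $l$. So every pair counted by $\inv(B,A)$ is charged. The hypothesis then forces each charged pair to be counted, and to be charged only once.

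Consider a black crossing with input $(K,L)$ and output $(K',L')$. If $K'\ne L$, there are $k\in K\cap K'$ and $l\in L\cap L'$. The pair $(k,l)$ is charged here, and $k$ is strictly left of $l$ afterwards. So it is either charged again or not counted, a contradiction. Hence the letters follow the toes. Thus $(B,A)$ has matrix $M$, the sequence is unique, and it contributes $g\zeta_M$.
\end{proof}

\begin{theorem}\label{thm:basis}
The map $\bigoplus_{M\in\Mat(\la,\mu)}\La_M\to\Hom_\cS(\mu,\la)$, $(g_M)\mapsto\sum[M,g_M]$, is bijective. If the $P_{ij}$ and $\pi_{\rho,i}$ are non-zero-divisors, the polynomial representation is faithful.
\end{theorem}

\begin{proof}
The map is onto by Proposition~\ref{prop:span}. Suppose the data are non-zero-divisors, and take a nonzero $(g_M)$. Choose $M$ with $g_M\neq0$ and $\inv M$ maximal. By Lemma~\ref{lem:lead}, the image has an entry $g_M\zeta_M\ne0$. This proves injectivity, and faithfulness follows from Proposition~\ref{prop:rep}. In particular the map is bijective for generic data, hence for all data by base change.
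\end{proof}

\begin{example}
In case (a), $\sigma_{1,1}-1$ acts by $f\mapsto f^{s_1}+(f-f^{s_1})/(x_1-x_2)$. The symmetrizer of the degenerate affine Hecke algebra acts by $f\mapsto\sum_ww\big(f\prod_{k<l}\zeta(k,l)\big)$. So our merges, splits and traverses act as in \cite[\S3.3]{SW}. The dots $\omega_r$ of \cite{SW} act by elementary symmetric polynomials plus lower terms. Since both representations are faithful, the two categories are isomorphic. In case (c) without red strands, our operators are those that generate the quiver Schur algebra in \cite{Pr}, up to conventions for signs and orientation.
\end{example}

\subsection{Reflection and shuffles}
For generic data put $\omega(A)=\prod_{s<s'}\zeta(A_s,A_{s'})$ and $F^\dagger(A,B)=F(B,A)\,\omega(B)/\omega(A)$. This operation reverses composition and fixes dots. It exchanges $\mg_{a,b}$ with $\spl_{a,b}$, and $\sigma_{a,\rho}$ with $\sigma_{\rho,a}$. By faithfulness and base change, $\dagger$ is an anti-involution of $\cS$ for all data.

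Write $\la=\la^1+\la^2$ for a decomposition $\la_r=\la^1_r+\la^2_r$ of each black label, with all red strands assigned to one of the two parts. Let $\sh_{\la^1,\la^2}:(\la^1,\la^2)\to\la$ be the diagram that shuffles the strands into the order $\la^1_1,\la^2_1,\la^1_2,\la^2_2,\dots$ and then merges each $\la^1_r$ with $\la^2_r$.

\begin{lemma}\label{lem:sh}
Suppose at most one of $\mu^1,\mu^2$ has red strands. Composition with the $\sh_{\la^1,\la^2}$ gives an isomorphism
\[
\bigoplus_{\la=\la^1+\la^2}\Hom(\mu^1,\la^1)\otimes\Hom(\mu^2,\la^2)\cong\Hom((\mu^1,\mu^2),\la).
\]
\end{lemma}

\begin{proof}
Write $M\in\Mat(\la,(\mu^1,\mu^2))$ as $(M^1|M^2)$, with row sums $\la^1$ and $\la^2$. Sliding merges upward gives $\sh_{\la^1,\la^2}([M^1,g^1]\otimes[M^2,g^2])\equiv[M,g^1\otimes g^2]$. The elementary diagrams form a basis of the associated graded category, so the lemma follows.
\end{proof}

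\section{Cyclotomic Schur categories}\label{sec:cyc}

In this section we filter the affine category by the weight that passes to the left of the red strands. We determine the layers and deduce Theorem~\ref{B}. From now on we assume (H) and fix red labels $\boldsymbol\rho=(\rho_1,\dots,\rho_\ell)$.

\subsection{Definitions}
For $\alpha\in\N[I]$, let $\cB=\cB_\alpha$ be the path algebra of the objects with red sequence $\boldsymbol\rho$ and black weight $\alpha$. Let $\cW_\alpha$ be the same algebra without red strands. The ring $\La_\alpha$ is central in both. By Theorem~\ref{thm:basis}, each Hom-space is a free $\La_\alpha$-module of finite rank.

For $\beta\le\alpha$, let $e_\beta\in\cB$ be the sum of the identities of the objects that begin with black strands of total weight $\beta$. Put
\[
\cJ_k=\sum_{|\beta|\ge k}\cB e_\beta\cB,\qquad \cC_\alpha=\cB/\cJ_1 .
\]
The $\cC_\alpha$ are the path algebras of the \emph{cyclotomic Schur category} $\cC$. They commute with base change.

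Let $\bA$ be the universal ring for (H). It is generated over $\Z$ by the coefficients allowed in (H), for the finitely many colors in $\alpha$, with the prescribed units inverted. Grade $\bA$ so that the $P_{ij}$ and $\pi_{\rho,i}$ are homogeneous. Then $\bA$ is nonnegatively graded, and $\bA_0$ is a polynomial ring over $\Z$ with some variables inverted. Over $\bA$, or for any homogeneous data, $\cS$ is graded. Splits have degree $0$, and a merge or traverse with input $(a,b)$ has degree $z(a,b)$. Here $z$ is bilinear, with
\[
z(i,j)=p_{ij}-\delta_{ij}w_i,\qquad z(\rho,i)=w_i\deg\pi_{\rho,i},\qquad z(i,\rho)=0 .
\]
The degree of $[M,1]$ is $\deg M=\sum_{s<s',\,r\ge r'}z(M_{rs},M_{r's'})$.

\subsection{Finiteness}

\begin{lemma}\label{lem:finite}
If $\kk$ is Noetherian, then $\cC_\alpha$ is a finitely generated $\kk$-module.
\end{lemma}

\begin{proof}
Take a point of the support of $\cC_\alpha$ in $\operatorname{Spec}\La_\alpha$, with values in an algebraically closed field. Let $Z\neq0$ be the fiber of $\cC_\alpha$ there, and represent the point by giving values to the $x_k$. Call an arrangement $A$ of type $\mu$ \emph{present} if the character $f\mapsto f(A)$ of $\La_\mu$ occurs in $1_\mu Z$. Some arrangement is present, and no present arrangement begins with a black block. The following three moves preserve presence.

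\emph{Merging adjacent blocks $K,L$ with $P(K,L)\ne0$.} Expand $\delta(B,C)=\sum_jf_j(B)f'_j(C)$. Comparing matrices gives
\[
\sum_j(f_j\otimes1)\,\spl_{a,c}\mg_{a,c}\,(1\otimes f'_j)=P\cdot1_{(a,c)},
\]
because $\delta(B,C)=0$ unless $B\cap C=\emptyset$. Suppose the merged arrangement is not present. Choose a polynomial $h$ that kills the merged component of $Z$ and is nonzero at that arrangement. Then $hP$ kills $1_\mu Z$ and is nonzero at $A$, a contradiction.

\emph{Splitting a block into $K,L$ with $\delta(K,L)P(K,L)\ne0$.} Since $\delta(K,L)\ne0$, no other splitting of this block gives the same character. Suppose the split arrangement is not present. Choose $h$ that kills the split component of $Z$, equals $1$ at this splitting, and vanishes at the others. By (S3), $\mg\,h\delta\,\spl$ is a dot. It kills $1_\mu Z$ and has value $P(K,L)\neq0$ at $A$, a contradiction.

\emph{Moving a block $K$ across a red strand with $\pi_\rho(K)\ne0$.} This follows from (S5).

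Say that a black letter $k$ is \emph{linked} to a black letter $l$ if $\delta(k,l)P(k,l)P(l,k)=0$, and to a red letter $\rho$ if $\pi_\rho(k)=0$. Suppose a nonempty set $K$ of black letters has no link to its complement. Then we can split the letters of $K$ off from each block, and move them to the far left by the three moves. This is impossible. So the black letters can be ordered so that each is linked to a red letter or to an earlier letter.

By (H), each link equation has a unit leading coefficient in $x_k$. So each of the finitely many patterns of links defines a scheme finite over $\kk$, and the support of $\cC_\alpha$ lies in the union of their images. Therefore each generator of $\La_\alpha$ is integral over $\kk$ modulo the annihilator of $\cC_\alpha$. As $\cC_\alpha$ is finite over $\La_\alpha$, the lemma follows.
\end{proof}

\subsection{The layers}
Horizontal juxtaposition maps $\cA_\beta:=\cW_\beta\otimes\cB_{\alpha-\beta}$ to $e_\beta\cB e_\beta$. Put
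\[
\cT_\beta=\cB e_\beta\otimes_{\cA_\beta}(\cW_\beta\otimes\cC_{\alpha-\beta})\otimes_{\cA_\beta}e_\beta\cB .
\]
By Lemma~\ref{lem:sh} and its image under $\dagger$,
\begin{equation}\label{eq:T}
1_\la\cT_\beta1_\mu=\bigoplus_{\la=\la'+\la'',\ \mu=\mu'+\mu''}\sh_{\la',\la''}\,\big(1_{\la'}\cW_\beta1_{\mu'}\otimes1_{\la''}\cC_{\alpha-\beta}1_{\mu''}\big)\,\sh_{\mu',\mu''}^\dagger,
\end{equation}
where $\la'$ and $\mu'$ are black of weight $\beta$. The ideal $\cK_\beta=\cW_\beta\otimes\cJ_1$ of $\cA_\beta$ maps into $\cJ_{|\beta|+1}$. So multiplication gives a bimodule map
\[
\theta_k:\bigoplus_{|\beta|=k}\cT_\beta\longrightarrow\cB/\cJ_{k+1},
\]
with image $\cJ_k/\cJ_{k+1}$.

\begin{proposition}\label{prop:layers}
If $\kk$ is a field, then every $\theta_k$ is injective.
\end{proposition}

\begin{proof}
The map $\theta_0$ is the identity, so let $k\ge1$ and $|\beta|=k$. Suppose $\la$ begins with black strands of total weight $\gamma$, and let $\la=\la'+\la''$ be as in \eqref{eq:T}. If any of these strands contributes to $\la''$, then $\la''$ begins with a black strand, so $1_{\la''}\in\cJ_1$. Otherwise $\gamma\le\beta$, and $\sh_{\la',\la''}=1$ if $\gamma=\beta$. By Lemma~\ref{lem:sh} and $\dagger$, it follows that
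\begin{gather*}
e_\gamma\cT_\beta=0\quad(|\gamma|\ge k,\ \gamma\ne\beta),\qquad e_\beta\cT_\beta=e_\beta\cB/\cK_\beta e_\beta\cB,\\
e_\beta\cB e_\gamma\subset\cK_\beta e_\beta\cB\quad(|\gamma|>k).
\end{gather*}
The last inclusion gives $e_\beta\cJ_{k+1}\subset\cK_\beta e_\beta\cB$. Hence $e_\gamma\ker\theta_k=0$ whenever $|\gamma|\ge k$. That is, $\ker\theta_k$ is a module over $\cB/\cJ_k$.

Now we compare Krull dimensions over $\La_\alpha$. By Lemma~\ref{lem:finite}, $\cC_{\alpha-\beta}$ is finite dimensional. So each summand of \eqref{eq:T} is a free $\La_\beta$-module of finite rank. The algebra $\La_\alpha$ acts on it through the finite extension $\La_\beta\otimes\La_{\alpha-\beta}$. Hence every nonzero $\La_\alpha$-submodule of $\bigoplus_{|\beta|=k}\cT_\beta$ has dimension exactly $k$.

On the other hand, $\cB/\cJ_k$ is filtered by quotients of the modules $\cT_\gamma$ with $|\gamma|<k$. So it has dimension less than $k$, and the same holds for $\ker\theta_k$. Therefore $\ker\theta_k=0$.
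\end{proof}

\subsection{Freeness and ranks}
Put $(q)_\gamma=\prod_i\prod_{r=1}^{\gamma_i}(1-q^{w_ir})$, so that $\La_\gamma$ has graded rank $1/(q)_\gamma$. For a linear form $N:\Z[I]\to\Z$, define $F_\beta(N)\in\mathbb Q(q)$ recursively by
\begin{equation}\label{eq:F}
\frac1{(q)_a}=\sum_{\beta+\gamma=a}F_\beta(N)\,\frac{q^{N(\gamma)+z(\gamma,\beta)}}{(q)_\gamma}\qquad(a\in\N[I]).
\end{equation}
For a black position $\kappa=(r,s)$ of a matrix $M$, put
\begin{equation}\label{eq:N}
N^M_\kappa(\gamma)=\sum_{\substack{r'\le r,\ s'\le s\\(r',s')\ne\kappa}}z(\gamma,M_{r's'})+\sum_{r'<r,\ s'<s}z(M_{r's'},\gamma).
\end{equation}
We order the positions lexicographically, so that $N^M_\kappa$ depends only on earlier entries.

\begin{theorem}\label{thm:rank}
Over $\bA$, the module $1_\la\cC_\alpha1_\mu$ is graded free, of finite graded rank
\begin{equation}\label{eq:rank}
\sum_{M\in\Mat(\la,\mu)}q^{\deg M}\prod_{\kappa\text{ black}}F_{M_\kappa}(N^M_\kappa).
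\end{equation}
Theorem~\ref{B} follows by base change.
\end{theorem}

\begin{proof}
We use the following criterion \cite[Theorem 22.5]{Ma}. Let $R\to R'$ be a local map of Noetherian local rings, and let $\theta$ be a map of finite $R'$-modules with $R$-flat target. If $\theta$ is injective modulo the maximal ideal of $R$, then $\theta$ is injective and its cokernel is $R$-flat.

For large $k$, $\cB/\cJ_{k+1}=\cB$ is flat over $\bA$. The maps $\theta_k$ commute with base change, and are injective on all fibers by Proposition~\ref{prop:layers}. Apply the criterion at each prime of $\La_\alpha$. Descending induction shows that $\theta_k$ is injective and $\cB/\cJ_k$ is flat, for every $k\geq1$.

By Lemma~\ref{lem:finite}, $1_\la\cC_\alpha1_\mu$ is therefore finitely generated and projective. Finitely generated projective $\bA_0$-modules are free by Swan's theorem on Laurent polynomial rings \cite{Sw}. Lifting a homogeneous basis from $\bA_0$ to $\bA$ shows that the module is graded free.

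We have shown that $\rk_q1_\la\cB1_\mu=\sum_\beta\rk_q1_\la\cT_\beta1_\mu$. The term $\beta=0$ is the rank we want. By \eqref{eq:T}, this identity determines it by induction on $|\alpha|$. So it suffices to check the identity with \eqref{eq:rank} substituted for all cyclotomic ranks.

The right side then becomes a sum over pairs $M'\in\Mat(\la',\mu')$, $M''\in\Mat(\la'',\mu'')$, that is, over decompositions $M=M'+M''$ with $M'$ black. The diagrams $\sh_{\la',\la''}$ and $\sh^\dagger_{\mu',\mu''}$ have degrees $\sum_{r\ge r'}z(\la'_r,\la''_{r'})$ and $\sum_{s<s'}z(\mu''_s,\mu'_{s'})$. Expanding by bilinearity,
\[
\deg\sh_{\la',\la''}+\deg\sh^\dagger_{\mu',\mu''}+\deg M'+\deg M''=\deg M+\sum_\kappa\big(N^{M''}_\kappa(M'_\kappa)+z(M'_\kappa,M''_\kappa)\big).
\]
By Theorem~\ref{thm:basis}, it remains to show for each $M$ that
\[
\prod_\kappa\frac1{(q)_{M_\kappa}}=\sum_{M=M'+M''}\ \prod_\kappa F_{M''_\kappa}(N^{M''}_\kappa)\,\frac{q^{N^{M''}_\kappa(M'_\kappa)+z(M'_\kappa,M''_\kappa)}}{(q)_{M'_\kappa}} .
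\]
This follows by summing over one position at a time with \eqref{eq:F}, starting from the last.
\end{proof}

\begin{example}\label{ex:ranks}
(1) For a single letter, $F_i(N)=(1-q^{N(i)})/(1-q^{w_i})$. So on thin strands \eqref{eq:rank} is a sum over permutations of products of quantum integers, as in \cite{HS}.

(2) In cases (a) and (b), $z$ vanishes on black strands, and $F_a(N)$ is the Gaussian binomial coefficient $\binom{N+a-1}{a}_q$. If a toe has $p$ red strands to its left at the top and $p'$ at the bottom, then $N_\kappa=\min(p,p')$. This is the count in \cite[Theorem E]{SW}.

(3) Take the quiver with one vertex and two loops, one red strand with $\pi=x$, and $\alpha=2$, over a field. The nonzero objects are $(\rho,1,1)$ and $(\rho,2)$. Their endomorphism algebras have graded dimensions $1+2q+q^2$ and $1+q$, so they are local. The two Hom-spaces between them have dimension $2$. The Cartan determinant is $4$, so $\cC_\alpha$ is not quasi-hereditary.
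\end{example}

\section{Permutation modules}\label{sec:perm}

In this section we prove Theorem~\ref{C}. The main step is a vanishing of Ext groups, which we obtain from the layers $\cT_\beta$.

\subsection{The Hecke algebra}
Let $n=|\alpha|\geq1$. Let $e\in\cB$ be the sum of the identities of the objects $(\boldsymbol\rho,i_1,\dots,i_n)$ with all $i_r\in I$. Put $\cH=e\cC_\alpha e$. For an object $\la$, let $y_\la\in1_\la\cB e$ be the sum of all diagrams that consist of traverses $\sigma_{\rho,i}$ followed by merges, with no black crossing. There is one term for each word $(i_1,\dots,i_n)$ refining the black strands of $\la$. Put $m_\la=y_\la^\dagger y_\la\in\cH$.

\begin{lemma}\label{lem:H}
We have $1_\la\cB e=y_\la\,e\cB e$. The algebra $\cH$ is the quotient of $e\cB e$ by the ideal generated by the dot $\prod_p\pi_{\rho_p,i_1}(x_1)$ on the first black strand.
\end{lemma}

\begin{proof}
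In an elementary diagram with source under $e$, we may choose the reduced word so that all black crossings come first. The first claim follows by induction on cost.

By Lemma~\ref{lem:sh}, an element of $e\cB e_\beta$ with $\beta\neq0$ factors through objects whose first strand is a single color $i$. So $e\cJ_1e=\sum_ie\cB e_i\cB e$. By Lemma~\ref{lem:sh} again, this is spanned by diagrams in which one strand $i$ moves to the far left and back. Meanwhile the other black strands stay to the right of the red ones. By (S5), such a diagram is $\prod_p\pi_{\rho_p,i}(x_1)$ multiplied on both sides by elements of $e\cB e$. Conversely, this dot lies in $\cJ_1$.
\end{proof}

By Theorem~\ref{thm:basis}, $e\cB e$ is generated by idempotents, dots and thin crossings, and it acts faithfully on polynomials. In case (d) this is the standard faithful representation of the KLR algebra \cite{KL,Ro}, so $\cH$ is its cyclotomic quotient. In case (a), $\cH$ is the degenerate cyclotomic Hecke algebra. There $m_\la$ is the Young symmetrizer times the product of the factors $x_j-u_p$ coming from the traverses, as in \cite[\S4.1]{SW}.

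\subsection{Induction and coinduction}
In this subsection and the next, $\kk$ is an algebraically closed field. Let $e^\beta$ be the sum of the identities of the objects that \emph{end} with black strands of total weight $\beta$. Then $\cA=\cA_\beta$ maps to $e^\beta\cB e^\beta$, with $\cW_\beta$ placed on the right. We allow $\ell=0$.

\begin{lemma}\label{lem:coind}
For every $\cB$-module $Z$ and $\cA$-module $Q$,
\[
\Ext^j_\cB(Z,\cB e_\beta\otimes_\cA Q)\cong\Ext^j_\cA(e^\beta Z,Q).
\]
\end{lemma}

\begin{proof}
Fix a set $K\subset\Omega$ of weight $\beta$. For $F\in e^\beta\cB e_\beta$, keep the entries $F(B,A)$ in which $K$ fills the initial strands of $A$ and the final strands of $B$, and divide them by $\zeta(K,\Omega\setminus K)$. Call the resulting matrix $\tau(F)$. The map $\tau$ is $\cA$-linear on both sides. The pairs $(B,A)$ that we keep have $\inv(B,A)\ge|K||\Omega\setminus K|$. So, by Lemma~\ref{lem:lead}, $\tau$ sends any reduced diagram of crossings $(\la',\la'')\to(\la'',\la')$ to the identity.

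In $\sh_{\la',\la''}$, the letters that start in $\la'_1,\dots,\la'_r$ end in the first $r$ strands of $\la$. Indeed, after crossing $\la'_{>r}$ with $\la''_{\le r}$, the rest of the diagram is a tensor product. Hence, if $\la$ lies under $e^\beta$, then $\tau(\sh_{\la',\la''})=0$ unless $\la'$ is the final part of $\la$, in which case it is the identity. By Lemma~\ref{lem:sh}, $\tau$ takes values in $\cA$. We obtain a bimodule map
\[
\Phi:\cB e_\beta\to\Hom_\cA(e^\beta\cB,\cA),\qquad \Phi(F)(G)=\tau(GF).
\]

In the decompositions given by Lemma~\ref{lem:sh}, the $\la$-component of $\Phi$ has matrix $\tau(\sh^\dagger_{\nu'',\nu'}\sh_{\la',\la''})$, where $\la=\la'+\la''=\nu''+\nu'$. Suppose an entry is nonzero. At the middle level, the first $r$ strands contain letters of $K$ of weight at least $\la'_1+\dots+\la'_r$. They also contain letters outside $K$ of weight at least that of $\nu''_1,\dots,\nu''_r$. So $\la'_1+\dots+\la'_r\le\nu'_1+\dots+\nu'_r$ for all $r$. If $\la'=\nu'$, the composite is a reduced diagram of crossings, and the entry is the identity. Thus $\Phi$ is unitriangular, hence bijective.

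Since $e^\beta\cB$ is a finitely generated projective $\cA$-module, we get $\cB e_\beta\otimes_\cA Q\cong\Hom_\cA(e^\beta\cB,Q)$. This exact functor of $Q$ is right adjoint to the exact functor $Z\mapsto e^\beta Z$, and the lemma follows.
\end{proof}

\subsection{Vanishing of Ext groups}
We use a standard fact about depth. Let $Z$ and $Q$ be modules over $\cB_\beta$, or both over $\cW_\beta$. Suppose $Z$ is finite dimensional and $Q$ is finitely generated and projective over $\La_\beta$. Then
\begin{equation}\label{eq:depth}
\Ext^j(Z,Q)=0\qquad(j<|\beta|).
\end{equation}
Indeed, a simple $Z$ is killed by a maximal ideal of $\La_\beta$, and this ideal contains a central $Q$-regular sequence of length $|\beta|$.

Let $e'\in\cW_\beta$ be the sum of the identities of the objects with thin strands only.

\begin{lemma}\label{lem:two}
Let $Z\neq0$ be a finite dimensional $\cW_\beta$-module with $e'Z=0$. Then $\Ext^j(Z,\cW_\beta1_\nu)=0$ for $j\le2$ and all $\nu$.
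\end{lemma}

\begin{proof}
Necessarily $|\beta|\ge2$. If $|\beta|\ge3$, use \eqref{eq:depth}. Let $|\beta|=2$. If $\nu=(i,i')$, then $\cW_\beta1_\nu$ is induced from two single strands, and all Ext groups vanish by Lemma~\ref{lem:coind}.

For $\nu=(\beta)$, right multiplication by the merges gives a map
\[
\cW_\beta1_\nu\to\bigoplus_{i+i'=\beta}\cW_\beta1_{(i,i')}.
\]
It is a split injection of $\La_\beta$-modules. To see this, use Theorem~\ref{thm:basis} on each component. On the component with target $(\beta)$, it is $f\mapsto\mg_{i,i'}f$, and $\La_\beta$ is a direct summand of $\La_i\otimes\La_{i'}$. On the component with target $(i',i)$, it sends $f\spl_{i',i}$ to $f\sigma_{i,i'}$, and these elements span a direct summand. So the cokernel is projective over $\La_\beta$. Now apply \eqref{eq:depth} to the cokernel and use the long exact sequence.
\end{proof}

Recall a criterion from the theory of quotient categories \cite[Ch.~III]{Ga}. For a finite dimensional $\cC_\alpha$-module $Q$, the map $Q\to\Hom_\cH(e\cC_\alpha,eQ)$ is bijective if and only if $\Hom(Z,Q)=\Ext^1(Z,Q)=0$ for all finite dimensional $\cC_\alpha$-modules $Z$ with $eZ=0$. As $\cJ_1$ is an idempotent ideal, these two groups may be computed over $\cB$.

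\begin{proposition}\label{prop:ext}
Let $Z$ be a finite dimensional $\cC_\alpha$-module with $eZ=0$. Then $\Ext^j_\cB(Z,\cC_\alpha1_\mu)=0$ for $j\le1$ and all $\mu$.
\end{proposition}

\begin{proof}
We induct on $n=|\alpha|$. For $n=0$ we have $e=1$, so $Z=0$.

Let $n=1$ and $\alpha=i$. Let $\mu_p$ be the object with $p$ red strands to the left of the black one, and put $\Pi_p=\pi_{\rho_1,i}\cdots\pi_{\rho_p,i}$. The polynomial representation gives $e\cC_\alpha1_{\mu_p}=\kk[x]/(\Pi_p)$ and
\[
1_{\mu_p}\cC_\alpha1_{\mu_{p'}}=(\Pi_{p'}/\Pi_{\min(p,p')})\kk[x]\big/(\Pi_{p'})=\Hom_{\kk[x]}\big(\kk[x]/(\Pi_p),\kk[x]/(\Pi_{p'})\big).
\]
So the criterion above applies.

Let $n\ge2$. By \eqref{eq:depth}, $\Ext^j(Z,\cB1_\mu)=0$ for $j\le1$. It therefore suffices to prove that $\Ext^j(Z,\cJ_11_\mu)=0$ for $j\le2$. By Proposition~\ref{prop:layers} and Lemma~\ref{lem:sh}, $\cJ_11_\mu$ is filtered by modules
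\[
\cB e_\beta\otimes_{\cA_\beta}(\cW_\beta1_{\mu'}\otimes\cC_{\alpha-\beta}1_{\mu''}),\qquad\beta\ne0 .
\]
By Lemma~\ref{lem:coind} and the K\"unneth formula, it is enough to show that
\[
\Ext^{j'}_{\cW_\beta}(Z',\cW_\beta1_{\mu'})\otimes\Ext^{j''}_{\cB_{\alpha-\beta}}(Z'',\cC_{\alpha-\beta}1_{\mu''})=0\qquad(j'+j''\le2)
\]
for each composition factor $Z'\otimes Z''$ of $e^\beta Z$. Here $Z''$ is a $\cC_{\alpha-\beta}$-module, since $Z$ is a $\cC_\alpha$-module. Since $eZ=0$, either $e'Z'=0$ or $eZ''=0$. In the first case, use Lemma~\ref{lem:two}. In the second, a nonzero product requires $j''\ge2$ by induction, and $j'\ge1$ by \eqref{eq:depth}.
\end{proof}

\subsection{The isomorphism}
Now $\kk$ is again any commutative ring.

\begin{theorem}\label{thm:DJM}
The map
\[
1_\la\cC_\alpha1_\mu\to\Hom_\cH(m_\mu\cH,m_\la\cH),\qquad F\mapsto\big(m_\mu h\mapsto y_\la^\dagger Fy_\mu h\big),
\]
is well defined and bijective. These maps give an algebra isomorphism $\cC_\alpha\cong\End_\cH(\bigoplus_\la m_\la\cH)$.
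\end{theorem}

\begin{proof}
We first show that right multiplication gives a bijection
\begin{equation}\label{eq:dc}
\cC_\alpha\longrightarrow\End_\cH(e\cC_\alpha).
\end{equation}
Over an algebraically closed field, this is Proposition~\ref{prop:ext} combined with the criterion. Over $\bA$, choose a presentation $\cH^b\to\cH^a\to e\cC_\alpha\to0$. It gives a complex
\[
0\to\cC_\alpha\to(e\cC_\alpha)^a\to(e\cC_\alpha)^b ,
\]
whose terms are finite free $\bA$-modules by Theorem~\ref{thm:rank}. The complex is exact on every geometric fiber. So the first map is a split injection, and so is the map from its cokernel to the last term. Hence the complex stays exact after any base change. The presentation also survives base change, and \eqref{eq:dc} follows over $\kk$.

Applying $\dagger$ gives $1_\la\cC_\alpha1_\mu\cong\Hom_\cH(1_\mu\cC_\alpha e,1_\la\cC_\alpha e)$. By Lemma~\ref{lem:H}, left multiplication by $y_\la^\dagger$ maps $1_\la\cC_\alpha e=y_\la\cH$ onto $m_\la\cH$. If $y_\la^\dagger G=0$ for some $G\in1_\la\cC_\alpha e$, then $e\cC_\alpha G=\cH y_\la^\dagger G=0$, so $G=0$ by \eqref{eq:dc}. Thus $1_\la\cC_\alpha e\cong m_\la\cH$, which proves the theorem.
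\end{proof}

\section{Bases in the presence of loops}\label{sec:loops}

In this section we prove Theorem~\ref{D}. Let $\bar P_{ij}$ be the top degree part of $P_{ij}$. In addition to (H), assume that $x-y$ divides each $\bar P_{ii}$. Then $\bar\zeta=\bar P/\delta$ is a polynomial, and $N^M_\kappa(i)\in w_i\N$ for all $i$.

For a linear form $N$ with $N(i)\in w_i\N$, put $x^N(K)=\prod_{k\in K}x_k^{N(i(k))/w_{i(k)}}$. Let $E_\beta(N)$ be the quotient of $\La_\beta$ by the span of the elements
\begin{equation}\label{eq:E}
\sum_{K+L,\ \wt K=\gamma}f(K,L)\,x^N(K)\,\bar\zeta(K,L),\qquad 0\neq\gamma\le\beta,\quad f\in\La_\gamma\otimes\La_{\beta-\gamma}.
\end{equation}
By Lemma~\ref{lem:sh}, this is the cyclotomic endomorphism algebra of $(\rho,\beta)$ for the data $\bar P$ and $\pi_\rho=x^N$. By Theorem~\ref{thm:rank} it is free of graded rank $F_\beta(N)$. Choose homogeneous elements $\mathbf B_\beta(N)\subset\La_\beta$ that map to a basis.

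\begin{theorem}\label{thm:loops}
The diagrams $[M,\bigotimes_\kappa g_\kappa]$, with $M\in\Mat(\la,\mu)$ and $g_\kappa\in\mathbf B_{M_\kappa}(N^M_\kappa)$, form a basis of $\Hom_\cC(\mu,\la)$.
\end{theorem}

\begin{proof}
Their number is the rank, so it suffices to show that they span. Homogenize the data with a new variable $h$ of degree $1$. By the graded Nakayama lemma, spanning at $h=0$ implies spanning over $\kk[h]$, and hence at $h=1$. So we may assume that $P=\bar P$ and that the $\pi_{\rho,i}$ are monomials. Then $\zeta$ is a polynomial.

By \eqref{eq:Xi}, the entry of $\Xi_u[g]$ at a pair with matrix $M$ lies in $\zeta_M\La_M$. By Lemma~\ref{lem:lead} and triangularity, every matrix with such entries, one for each $M$, comes from a morphism $(a,c)\to(b,d)$. In particular there is a morphism $t_{a,c}:(a,c)\to(c,a)$ with entry $\zeta(A,C)$ from $(A,C)$ to $(C,A)$, and all other entries zero.

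Let $\{M,g\}$ be $[M,g]$ with each black crossing replaced by $t$. Its entry is $g\zeta_M$ at pairs with matrix $M$, and zero elsewhere. So $\{M,g\}-[M,g]$ is a combination of elementary diagrams with smaller $\inv$.

Fix a black position $\kappa=(r,s)$ and $0\ne\gamma\le M_\kappa$. Consider the following diagram. Split $\gamma$ off to the left of $\mu_s$, and move it to the far left using $t$ and traverses. Put arbitrary dots on it, and apply $\{M^-,\cdot\}$ to the other strands, where $M^-$ is $M$ with $\gamma$ removed at $\kappa$. Then move $\gamma$ back in the same way, and merge it into $\la_r$ from the left.

This diagram lies in $\cJ_1$. Its entries vanish except at pairs $(B,A)$ with matrix $M$. Write $\Omega_{r's'}=B_{r'}\cap A_{s'}$. Dividing the entry by $\zeta_M$, we find that the diagram equals $\{M,g\}$ with
\[
g=\sum_{\substack{\Omega_{rs}=K+L\\ \wt K=\gamma}}f\,\zeta(K,L)\prod_{\substack{r'\le r,\ s'\le s\\(r',s')\ne\kappa}}\zeta(K,\Omega_{r's'})\prod_{r'<r,\ s'<s}\zeta(\Omega_{r's'},K),
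\]
where $f\in\La_\gamma\otimes\La_{M^-}$ is arbitrary. Set the variables in the positions before $\kappa$ equal to zero. By (H), the two products become a unit times $x^{N^M_\kappa}(K)$. So $g$ becomes a relation \eqref{eq:E} for $E_{M_\kappa}(N^M_\kappa)$.

Apply the graded Nakayama lemma to one position after another. It shows that $\La_M$, modulo the ideal spanned by these elements $g$, is spanned by $\bigotimes_\kappa\mathbf B_{M_\kappa}(N^M_\kappa)$. Induction on $\inv M$ completes the proof.
\end{proof}

\begin{example}
In case (a), $\bar\zeta=1$. The relations \eqref{eq:E} span the same space as the monomial symmetric polynomials having an exponent at least $N$. So we may take for $\mathbf B_a(N)$ the products of at most $N-1$ elementary symmetric polynomials. The basis is then indexed by the set $\mathrm{ParMat}^\flat$ of \cite[Theorem E]{SW}.
\end{example}

\end{document}
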